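\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds for the Ramsey number of tight cycles\\ of length at least five versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_s^3$ be the 3-uniform tight cycle on $s$ vertices. We show that there are absolute constants $c_1,c_2>0$ such that
$$2^{c_1 (n\log n)/s}<r(C_s^3,K_n^3)<2^{c_2 (n\log n)/s}$$
for every $s\ge 5$ not divisible by 3 and all sufficiently large $n$. In particular, $r(C_5^3,K_n^3)=2^{\Theta(n\log n)}$. Mubayi proved an upper bound $2^{c_sn\log n}$ when $s\ge 16$ or $s\in\{8,11,14\}$. Our theorem extends this to every length except $s=4$, and it determines the order of the best constant $c_s$.
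\end{abstract}

\section{Introduction}
A 3-graph is a family of 3-element subsets, called edges, of a finite vertex set, and $K_n^3$ is the complete 3-graph on $n$ vertices. A set of vertices is independent if it contains no edge. For a 3-graph $F$, the Ramsey number $r(F,K_n^3)$ is the least $N$ such that every 3-graph on $N$ vertices contains a copy of $F$ or an independent set of size $n$. We study the case where $F$ is the tight cycle $C_s^3$, whose vertices are the elements of $Z_s$ and whose edges are the $s$ triples $\{i,i+1,i+2\}$.

If $3$ divides $s$, then $C_s^3$ is 3-partite and the Ramsey number is polynomial in $n$. For the other lengths $s\ge5$, Mubayi and R\"odl~\cite{MR} showed that it lies between $2^{\Omega(n)}$ and $2^{O(n^2\log n)}$. For $C_4^3=K_4^3$, Conlon, Fox and Sudakov~\cite{CFS} obtained the bounds $2^{\Omega(n\log n)}$ and $2^{O(n^2\log n)}$. Mubayi improved the upper bound for all but five lengths.

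\begin{theorem}{\bf(\cite{M})}\label{old}
Let $s\not\equiv 0$ (mod 3), and suppose that $s\ge16$ or $s\in\{8,11,14\}$. Then $r(C_s^3,K_n^3)<2^{c_sn\log n}$ for some constant $c_s$.
\end{theorem}

Building on work of Fox and He~\cite{FH}, Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{C7} later proved that $r(C_s^3,K_n^3)\ge 2^{\Omega_s(n\log n)}$ whenever $s\not\equiv0$ (mod 3). So Theorem~\ref{old} is sharp apart from the value of $c_s$. The missing lengths were posed as a problem in~\cite{M}, and again in the survey of Mubayi and Suk.

\begin{problem}{\bf(\cite{M}, \cite[Problem 8.9]{MS})}\label{prob}
Does the bound of Theorem~\ref{old} hold for $s\in\{4,5,7,10,13\}$?
\end{problem}

We answer this for every $s\ne4$. We also show that the best constant $c_s$ has order $1/s$, whereas the constant produced by the proof in~\cite{M} grows with $s$.

\begin{theorem}\label{main}
There are absolute constants $c_1,c_2>0$ with the following property. If $s\ge5$, $s\not\equiv0$ (mod 3) and $n$ is sufficiently large in terms of $s$, then
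$$2^{c_1 (n\log n)/s}<r(C_s^3,K_n^3)<2^{c_2 (n\log n)/s}.$$
\end{theorem}

Most of the work is in the case $s=5$. Any two vertices of $C_5^3$ lie in an edge, so this cycle does not embed in a blowup of a smaller 3-graph, and the approach of~\cite{M} is not available. We do not improve the known bounds for $s=4$, which is the one case of Problem~\ref{prob} left open.

\section{Proof}
The argument has four parts. In Section~\ref{sec:super} we reduce the upper bound to finding a homomorphic image of $C_s^3$, at a cost that does not depend on $s$. Sections~\ref{sec:blow}--\ref{sec:five} treat $C_5^3$, Section~\ref{sec:long} treats longer cycles, and Section~\ref{sec:lower} gives the lower bound.

Here is the plan for $C_5^3$. Let $H$ be a $C_5^3$-free 3-graph with no independent set of size $n$. We cover the pairs of a large vertex set by graphs, each with a bound $k$ on the size of those cliques that are independent in $H$. At first there is one graph, and $k=n$. If one of the graphs has many triangles of a special kind, then on a large subset it splits into at most two graphs with smaller bounds. We look for these triangles by a greedy process. The process finds many of them through a single vertex $v$, which is not enough. We therefore randomize it so that its later steps depend only weakly on $v$, and deduce that many other vertices could have served in place of $v$.

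Logarithms are natural. For a 3-graph $H$ we write $\Gamma(xy)=\{z:xyz\in H\}$, and $L_x=\{yz:xyz\in H\}$ is the link of $x$. The neighborhood of $x$ in a graph $P$ is $N_P(x)$.

\subsection{Supersaturation}\label{sec:super}
A {\it closed tight walk} of length $s$ in $H$ is a sequence $(x_i)_{i\in Z_s}$ with $x_ix_{i+1}x_{i+2}\in H$ for all $i$. Let $\rho(s,n)$ be the least $N$ such that every 3-graph on $N$ vertices has a closed tight walk of length $s$ or an independent set of size $n$. As in~\cite{M}, repeating three consecutive terms, or the whole walk, gives
\begin{equation}\label{longer}
\rho(s+3,n)\le\rho(s,n)\qquad\hbox{and}\qquad\rho(2s,n)\le\rho(s,n).
\end{equation}
The supersaturation theorem of~\cite{MR} bounds $r(C_s^3,K_n^3)$ by a power of $\rho(s,n)$ that depends on $s$. We need an absolute power.

\begin{lemma}\label{super}
If $s\ge5$ and $n>3s$, then $r(C_s^3,K_n^3)\le\rho(s,n)^{6^5}$.
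\end{lemma}
\proof
Let $W$ be a set of $m^6$ vertices in a 3-graph, where $m>3s$. For a 4-set $Q\subset W$, the {\it type} of $v\in W\setminus Q$ over $Q$ is the graph $L_v[Q]$. Call $Q\cup\{v\}$ {\it bad in $W$} if fewer than $s$ vertices of $W\setminus Q$ have this type. There are at most $64s\binom{|W|}{4}\le 3s|W|^4$ bad 5-sets, so a random $m$-subset of $W$ contains on average at most $3sm^5/|W|<1$ of them. Hence some $m$-subset contains none.

Now let $H$ have $\rho(s,n)^{6^5}$ vertices and no independent set of size $n$. Since $\rho(s,n)\ge n>3s$, there are sets $V(H)=V_5\supset V_4\supset\dots\supset V_0$ such that $|V_0|=\rho(s,n)$ and no 5-subset of $V_{j-1}$ is bad in $V_j$. Take a closed tight walk $(x_i)_{i\in Z_s}$ in $V_0$, and color $Z_s$ with $1,\dots,5$ so that positions at distance one or two get different colors. For $j=1,\dots,5$, treat the positions $i$ of color $j$ one at a time. The current vertices $x_{i\pm1},x_{i\pm2}$ lie in some 4-set $Q\subset V_{j-1}\setminus\{x_i\}$. Replace $x_i$ by a vertex of $V_j$ that has the same type over $Q$ and differs from the other $s-1$ current terms. The sequence remains a closed tight walk, and at the end its terms are distinct.
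\qed

\subsection{Blowups of triangles}\label{sec:blow}
We need a counting version of Nikiforov's theorem~\cite{N} for triangles; see~\cite{GHW,FWZ} for work on the dependence on the density in that theorem. The proof below uses the decoupling and positivity arguments of Kelley and Meka~\cite{KM} and of Kelley, Lovett and Meka~\cite{KLM}.

\begin{lemma}\label{blow}
There is an absolute constant $A_0$ with the following property. Consider a tripartite graph whose parts carry probability measures $\mu_1,\mu_2,\mu_3$. Suppose that its triangles have product measure at least $e^{-\lambda}$, where $\lambda\ge2$, and let $t\ge3\lambda$ be an integer. Sample $t$ vertices from each part, all independently. Then with probability at least $e^{-A_0\lambda t^2}$, every two sampled vertices from different parts are adjacent.
\end{lemma}
\proof
Discard the vertices of measure zero, and put $q=400t$ and $\eps=1/(2q)$. A {\it box} is a product $X\times Y\times Z$ of nonempty subsets of the three parts. Its {\it value} is $\tau\cdot(\mu_1(X)\mu_2(Y)\mu_3(Z))^{\eps}$, where $\tau$ is the conditional probability of a triangle in the box. A box is {\it maximal} if no box inside it has larger value.

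\medskip\noindent{\bf Claim.} {\it Let $X\times Y\times Z$ be a maximal box of value $\Lambda\ge e^{-I}$, where $2\le I\le t$. For $x\in X$, let $\Lambda_x$ be the largest value of a box inside it whose second and third sides consist of neighbors of $x$, or $0$ if there is none. Then the vertices $x$ with $\Lambda_x\ge e^{-(1+1/t)I}$ have at least half the measure of $X$.}
\medskip

In proving the claim, we take all expectations with $x,y,z$ conditioned to lie in $X,Y,Z$. Let $\phi(x,y,z)$ be the indicator of the triangles divided by $\tau$, so that $\E\phi=1$ and $\phi\le e^I$. For all $[0,1]$-valued functions $\alpha,\beta,\gamma$,
\begin{equation}\label{spread}
\E\,\phi(x,y,z)\alpha(x)\beta(y)\gamma(z)\le(\E\alpha\cdot\E\beta\cdot\E\gamma)^{1-\eps}.
\end{equation}
For indicator functions this is the maximality of the box. The general case follows by integrating over level sets and using concavity. For the same reason, if $\beta$ and $\gamma$ are supported on the neighbors of $x_0\in X$, then the right side may be multiplied by $\Lambda_{x_0}/\Lambda$.

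Put $f(x,y)=\E_z\phi$, $g(x,z)=\E_y\phi$ and $h(y,z)=\E_x\phi$. For a vertex $u$ in any side, let $d(u)$ be the average of $\phi$ over the other two variables. If $u$ has conditional measure $m$, then applying (\ref{spread}) to the complement of $u$ gives $1-md(u)\le(1-m)^{1-\eps}\le1-(1-\eps)m$. Thus $d(u)\ge1-\eps$.

If a function $\xi\ge0$ satisfies $\E\,\xi1_B\le a\Pr(B)^{1-\eps}$ for every set $B$, then $\Pr(\xi\ge \ell a)\le \ell^{-2q}$ for all $\ell\ge1$, and so $\E\xi^q\le2a^q$. By (\ref{spread}), this applies to $d$ on each side with $a=1$, giving $\E d^q\le2$. For fixed $y$ it also applies to $y'\mapsto\E_xf(x,y)f(x,y')$ with $a=e^{\eps I}d(y)^{1-\eps}$, by taking $\alpha=e^{-I}f(\cdot,y)$. Therefore
\begin{equation}\label{moment}
\E_{y,y'}\big(\E_xf(x,y)f(x,y')\big)^q\le4e^{I/2}.
\end{equation}
Let $F(x,y)=f(x,y)-d(y)$ and $R(y,y')=\E_xF(x,y)F(x,y')$. The inner expectation in (\ref{moment}) equals $d(y)d(y')+R(y,y')$. Every term in the binomial expansion has nonnegative expectation, because
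$$\E_{y,y'}(d(y)d(y'))^{q-j}R(y,y')^j=\E_{x_1,\dots,x_j}\Big(\E_y\,d(y)^{q-j}\prod_{i=1}^jF(x_i,y)\Big)^2.$$
Choose an even integer $p$ with $I\le p\le2I$ and keep only the term $j=p$. As $\binom qp\ge(q/p)^p$ and $(1-\eps)^{2q}\ge1/4$, we obtain
$$\|R\|_p\le\frac pq\,(16e^{I/2})^{1/p}\le\frac{14I}q.$$
The same bound holds for the function $R'(z,z')$ defined in the same way from $G(x,z)=g(x,z)-d(z)$. Let $\Theta(y,z)=\E_xF(x,y)G(x,z)$. By the Cauchy--Schwarz inequality,
$$\E\,\Theta^p=\E_{x_1,\dots,x_p}\Big(\E_y\prod_iF(x_i,y)\Big)\Big(\E_z\prod_iG(x_i,z)\Big)\le\big(\E R^p\cdot\E (R')^p\big)^{1/2},$$
so $\|\Theta\|_p\le14I/q$. Since $\E h=1$ and $0\le h\le e^I$, we have $\E\,h|\Theta|\le(\E\,h\Theta^p)^{1/p}\le e\|\Theta\|_p$. Hence
$$\E\,fgh=\E_{y,z}\,h(y,z)\big(d(y)d(z)+\Theta(y,z)\big)\ge(1-\eps)^2-\frac{14eI}{q}\ge1-\frac{40I}q.$$
On the other hand, for fixed $x$ we may use the remark after (\ref{spread}) with $\alpha=1$, $\beta=e^{-I}f(x,\cdot)$ and $\gamma=e^{-I}g(x,\cdot)$. This gives
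$$\E_{y,z}\,f(x,y)g(x,z)h(y,z)\le\frac{\Lambda_x}{\Lambda}\,e^{I/q}d(x)^{2-2\eps}.$$
So $\E_x\,d(x)^{2-2\eps}\Lambda_x/\Lambda\ge1-41I/q$, while $\E_x\,d(x)^{2-2\eps}\le2^{2/q}\le1+I/q$. Since $d(x)^{2-2\eps}\ge1/2$ and $\Lambda_x\le\Lambda$, it follows that $\E_x(1-\Lambda_x/\Lambda)\le84I/q$. By Markov's inequality, with probability at least $1/2$ we have $\Lambda_x/\Lambda\ge1-I/(2t)\ge e^{-I/t}$. This proves the claim.

Start with a box of largest value, which is at least $e^{-\lambda}$. A box attaining $\Lambda_x$ is again maximal, and $(1+1/t)^t\lambda\le3\lambda\le t$, so we can apply the claim $t$ times in succession. All the boxes obtained have value at least $e^{-3\lambda}$, so their sides have measure at least $\kappa=e^{-6q\lambda}$. Thus, with probability at least $(\kappa/2)^t$, the $t$ samples from the first part are completely joined to sets $Y,Z$ of measure at least $\kappa$ with edge density at least $e^{-3\lambda}$ between them. By two applications of Jensen's inequality, the other $2t$ samples lie in $Y$ and $Z$ and are completely joined with probability at least $\kappa^{2t}e^{-3\lambda t^2}$. The lemma follows.
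\qed

\subsection{Splitting a graph}\label{sec:split}
In this section $H$ is a $C_5^3$-free 3-graph on a set $V$ of $N$ vertices. The terms of a closed tight walk of length five are necessarily distinct, so $H$ has no such walk.

An {\it independent clique} of a graph $P$ on $V$ is a clique of $P$ that has at least two vertices and is independent in $H$. For real $k$, we call $P$ {\it $k$-poor} if its independent cliques have at most $k$ vertices. When $k<2$ this means that $P$ has no edges. Put $\delta=10^{-4}$. A set $S\subset V$ {\it splits} $(P,k)$ if
\begin{itemize}
\item $P[S]$ is $(1-\delta)k$-poor, or
\item $P[S]$ is the union of a $\delta k$-poor graph and a $(k/2)$-poor graph.
\end{itemize}
Let ${\cal S}(P,k,t)$ consist of the sets that split $(P,k)$ and are intersections of between $1$ and $7t$ sets of the form $N_P(x)$ or $\Gamma(xy)$. Then $|{\cal S}(P,k,t)|\le N^{14t}$.

Given $a,c\in V$, call $(v,w,w')$ a {\it $(P,a,c)$-triangle} if $vww'$ is a triangle of $P$ and
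$$avc,\ avw,\ avw',\ cvw,\ cvw',\ cww'\in H.$$

\begin{lemma}\label{split}
There is an absolute constant $A_1$ with the following property. Let $P$ be $k$-poor with $k\ge2$, let $a,c\in V$, and let $\nu,\mu$ be probability measures on $V$. Suppose that the $(P,a,c)$-triangles have $(\nu\times\mu\times\mu)$-measure at least $e^{-\lambda}$, where $\lambda\ge2$. If $t\ge\max\{3\lambda,k\}$ is an integer and $k\log N\le\lambda t^2$, then some $S\in{\cal S}(P,k,t)$ satisfies
$$\max\{\nu(S),\mu(S)\}\ge e^{-A_1\lambda t}.$$
\end{lemma}
\proof
Put $\beta=e^{-A_0\lambda t^2}$ and $A_1=A_0+3$, so that $\beta/(4N^{2k})\ge e^{-A_1\lambda t^2}$. Suppose that the conclusion fails. The sets $S_1,S_2,S_3$ below are intersections of the permitted form, so none of them splits $(P,k)$ once the $t$-th power of its measure is at least $\beta/(4N^{2k})$.

Write $v\sim w$ if $vw\in P$ and $avc,avw,cvw\in H$, and let $G=P\cap L_c$. Take independent samples $T_1,T_2,T_3$ of $t$ vertices each from $\nu,\mu,\mu$. By Lemma~\ref{blow}, applied to three copies of $V$, the following holds with probability at least $\beta$: the sample $T_2$ is completely joined to $T_3$ in $G$, and $T_1$ lies in
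$$S_1=\{v: v\sim w\hbox{ for all }w\in T_2\cup T_3\}.$$
So with probability at least $\beta/2$, the samples $T_2,T_3$ are completely joined and $\nu(S_1)^t\ge\beta/2$. In this case $S_1$ does not split $(P,k)$, and hence contains an independent clique $J$ of $P$ with $(1-\delta)k<|J|\le k$. There are at most $N^k$ possible sets $J$. We may therefore fix one such that, with probability at least $\beta/(2N^k)$, the samples $T_2,T_3$ are completely joined in $G$ and lie in
$$W=\{w: v\sim w\hbox{ for all }v\in J\}.$$

There is no edge $vv'w\in H$ with $v,v'\in J$ and $w\in W$, since otherwise $w,v,a,c,v'$ is a closed tight walk. Let $F$ consist of the pairs $ww'\in P[W]$ such that $vww'\in H$ for some $v\in J$. If $Q$ is an independent clique of $P[W]\setminus F$, then $J\cup Q$ is an independent clique of $P$ of size $|J|+|Q|$. Hence $P[W]\setminus F$ is $\delta k$-poor. It follows that every subset of $W$ that does not split $(P,k)$ contains an independent clique of $F$ with more than $k/2$ vertices.

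Let $S_2$ be the set of common $G$-neighbors of $T_3$ in $W$. With probability at least $\beta/(4N^k)$, we have $T_3\subset W$ and $\mu(S_2)^t\ge\beta/(4N^k)$. As before, we may fix an independent clique $Q_2$ of $F$ with $|Q_2|>k/2$ such that $T_3\subset W$ and $Q_2\subset S_2$ with probability at least $\beta/(4N^{2k})$. In other words, the set $S_3$ of common $G$-neighbors of $Q_2$ in $W$ satisfies $\mu(S_3)^t\ge\beta/(4N^{2k})$. So $S_3$ contains an independent clique $Q_3$ of $F$ with $|Q_3|>k/2$.

Now $Q_2\cup Q_3$ is a clique of $P$ with more than $k$ vertices. It therefore contains an edge $ww'y\in H$, with $w,w'$ in one of $Q_2,Q_3$ and $y$ in the other. Since $ww'\in F$, some $v\in J$ has $vww'\in H$. Then $c,y,w,w',v$ is a closed tight walk, a contradiction.
\qed

\subsection{The cycle $C_5^3$}\label{sec:five}

\begin{theorem}\label{five}
There is an absolute constant $A$ such that $r(C_5^3,K_n^3)\le(16n)^{2An}$ for all large $n$.
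\end{theorem}

The chains in the following proof are built as in the vertex on-line Ramsey game of~\cite{CFS}. The rule for choosing a splitting set is the exponential mechanism of McSherry and Talwar~\cite{MT}. The last step is modeled on the use of differential privacy in adaptive data analysis~\cite{DFH}.

\proof
Let $A$ be a large integer, let $n$ be large in terms of $A$, and put
$$M=An,\qquad K=(16n)^2,\qquad N=K^M.$$
Suppose that $H$ is a $C_5^3$-free 3-graph on a set $V$ of $N$ vertices with no independent set of size $n$. For $2\le k\le n$, put
$$t(k)=\lceil\sqrt{kM}\rceil,\qquad b(k)=k^{1/4}M^{3/4},\qquad{\cal S}(P,k)={\cal S}(P,k,t(k)).$$
Then $b(k)\ge\max\{k,M^{3/4}\}$ and $t(k)\le2A^{-1/4}b(k)$. Also $t(k)M\le 2b(k)^2$. Consequently
\begin{equation}\label{par}
13A_1t(k)+6\le b(k)/2\qquad\hbox{and}\qquad|{\cal S}(P,k)|\le K^{28b(k)^2}.
\end{equation}

\medskip\noindent{\bf States and weights.}
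A state consists of the following.
\begin{itemize}
\item A set $U\subset V$.
\item A list of {\it classes} $(P,k)$, where $2\le k\le n$ and $P$ is a $k$-poor graph on $V$. These graphs together cover all pairs in $U$.
\item A family $\sigma$ of {\it chains}. A chain is a sequence of one, two or three vertices, and it is assigned to a class. We write $\|\sigma\|$ for the total length of the chains.
\end{itemize}
Initially $U=V$, the only class is the complete graph with $k=n$, and there are no chains. A vertex $w$ {\it fits} a family of chains if the following hold for every class $(P,k)$ and the chains of the family assigned to it.
\begin{enumerate}
\item[(a)] $xw\in P$ for every vertex $x$ of a chain.
\item[(b)] $xyw\in H$ whenever $x,y$ are consecutive in a chain.
\item[(c)] $xyw\notin H$ whenever $x,y$ are the last vertices of two chains of equal length.
\end{enumerate}
A vertex that fits a family also fits its subfamilies. Vertices outside $U$ have weight zero, and $w\in U$ has weight
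$$\omega(w)=\max\{K^{2\|\sigma'\|-\|\sigma\|}:\ \sigma'\subset\sigma,\ w\hbox{ fits }\sigma'\}.$$
Let $\Omega=\sum_w\omega(w)$ and $\mu=\omega/\Omega$. We have $\omega(w)\le K^{\|\sigma\|}$, with equality if $w\in U$ fits $\sigma$. Removing a chain of length $j$ from $\sigma'$ lowers $2\|\sigma'\|$ by $2j$, so the weights have the following property.

\medskip
\noindent(W) Deleting a chain of length $j$ from $\sigma$ multiplies each positive weight by a factor between $K^{-j}$ and $K^j$. The factor is $K^j$ if some maximizing subfamily $\sigma'$ omits the chain.

\medskip\noindent{\bf The process.}
In each round we apply the first of the following rules that is applicable. Classes and chains are ordered by their time of creation, and all choices not described as random are made by fixed rules. Each round has a {\it duration}, and a clock records the total duration so far.

\begin{enumerate}
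\item[(S)] {\it Splitting.} Suppose that for some class $(P,k)$, some member of ${\cal S}(P,k)$ has $\mu$-measure at least $K^{-b(k)}$. Choose $S\in{\cal S}(P,k)$ at random with probability proportional to $\mu(S)^{30b(k)}$. If $\mu(S)<K^{-2b(k)}$, the process {\it fails}. Otherwise replace $U$ by $U\cap S$, and delete the class and its chains. Add as new classes the one or two graphs into which $P[S]$ splits, with parameter $(1-\delta)k$, or $\delta k$ and $k/2$, omitting any with parameter less than 2. These graphs are fixed in advance as a function of $(P,k,S)$. The duration is $30b(k)$.

\item[(D)] {\it Deletion.} Suppose that the vertices not fitting $\sigma$ have $\mu$-measure at least $1/4$. Delete one chain, chosen to make the new value of $\Omega$ as large as possible. The duration is 1.

\item[(E)] {\it Extension.} Give a {\it type} to each ordered pair $(u,w)$ of distinct vertices of $U$ that both fit $\sigma$. The type consists of a class $(P,k)$ with $uw\in P$, together with a longest chain of this class whose last vertex $x$ satisfies $xuw\in H$. If there is no such chain, use the empty sequence. Take a type of largest $(\mu\times\mu)$-measure. If its chain has length three, the process {\it fails}. Otherwise let
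$$B=\{u:\ \mu\{w:(u,w)\hbox{ has this type}\}\ge1/(16n)\}.$$
Choose $u$ at random from $\mu$ conditioned on $B$, and append it to the chain of the type, thereby creating a new chain in the empty case. The duration is 1.
\end{enumerate}
At the end of a round we {\it reset} each class $(P,k)$ for which the clock reached a new multiple of $b(k)/20$ during the round. This means that we delete all its chains. The process stops when it fails or has completed $M$ rounds of the kinds (D) and (E).

\medskip\noindent{\bf The process must fail.}
The sum of $k$ over the current classes never increases, so it is at most $n$. In each class, the last vertices of the chains of a given length are distinct, form a clique of $P$, and are independent in $H$. Indeed, a vertex fits $\sigma$ just before it is appended, so this property is preserved by (a) and (c). Thus a class has at most $k$ chains of each length, and their total length is at most $6k$. Altogether there are at most $3n$ chains and at most $4n$ types, and $\omega(w)\le K^{6n}$ for every $w$.

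Let $\theta=\max\{(1-\delta)^{1/4},\ \delta^{1/4}+2^{-1/4}\}<1$. When $(P,k)$ is split, the values of $b$ for the new classes sum to at most $\theta b(k)$. So, summing over all classes that ever occur,
\begin{equation}\label{budget}
\sum b(k)\le\frac{b(n)}{1-\theta}=\frac{A^{-1/4}M}{1-\theta}\le\frac M{1000}.
\end{equation}
Hence the clock never exceeds $2M$, and there are at most $2M$ rounds. By (W), a successful splitting of $(P,k)$ divides $\Omega$ by at most $K^{2b(k)+6k}\le K^{8b(k)}$. The class is reset at most $40M/b(k)$ times, and these resets divide $\Omega$ by at most $K^{240kM/b(k)}\le K^{240b(k)}$ in total. By (\ref{budget}), all splittings and resets together divide $\Omega$ by at most $K^{M/4}$.

We now show by induction that each completed round (D) or (E) multiplies $\Omega$ by at least $K^{1/2}$, before any resets. In a round (D), each vertex of $U$ that does not fit $\sigma$ has a maximizing subfamily that omits some chain. One chain is omitted for a set of measure at least $1/(12n)$. By (W), deleting it multiplies $\Omega$ by at least $K/(12n)\ge K^{1/2}$.

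In a round (E), the induction hypothesis gives $\Omega\ge NK^{-M/4}$, so each vertex has measure at most $K^{6n-3M/4}\le1/16$. The pairs that receive a type have measure at least $(3/4)^2-1/16=1/2$, and so the chosen type has measure at least $1/(8n)$. Suppose that its chain has length $j\le2$. Then $\mu(B)\ge1/(16n)$. If $u$ is the appended vertex and $(u,w)$ has the chosen type, then $w$ fits the new family. Here (a) and (b) hold by the definition of a type, and (c) holds because no chain of length $j+1$ in the class ended in a vertex $x$ with $xuw\in H$. The weight of each such $w$ is multiplied by $K$, so $\Omega$ is multiplied by at least $K/(16n)=K^{1/2}$.

If the process stopped without failing, we would have $NK^{6n}\ge\Omega\ge NK^{M/2-M/4}$. This is false for $A>24$. So the process always fails, and we reach a contradiction by showing that failure has probability less than one.

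\medskip\noindent{\bf Failure in a round (S).}
A given set with $\mu(S)<K^{-2b(k)}$ is chosen with probability at most $K^{-30b(k)^2}$. By (\ref{par}), a given round fails in this way with probability at most $K^{-2b(k)^2}\le K^{-M}$.

\medskip\noindent{\bf Failure in a round (E).}
Fix $i<j\le2M$. Let $\cal E$ be the event that round $j$ fails at a chain $\pi=(a,v,c)$ whose middle vertex $v$ was appended in round $i$. Condition on the history before round $i$. We may assume that this round extends a one-vertex chain. The history determines $a$, the class $(P,k)$ of the chain, and the measure $\nu$ in use at the start of round $i$. Write $b=b(k)$. Each vertex $v$ is chosen in round $i$ with probability at most $K\nu(v)$. On $\cal E$ the class is not reset between rounds $i$ and $j$, so the rounds $i+1,\dots,j-1$ have total duration less than $b/20$.

The {\it record} of one of these rounds consists of a label and an outcome. The label states the kind of round and the position of the class or chain to which it is applied, so there are at most $8n\le K$ labels. The outcome is the random set $S$ or the random vertex $u$, if there is one. From the records we can reconstruct each successive state except for the identity of $v$. In particular, the records of the earlier rounds determine, at the start of each round, the weights $\omega^-$ and the measure $\mu^-$ of the state with the chain $\pi$ deleted. By (W), on $U$ we have
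\begin{equation}\label{sens}
K^{-3}\le\omega/\omega^-\le K^3\qquad\hbox{and}\qquad K^{-6}\le\mu/\mu^-\le K^6.
\end{equation}

Given the earlier records and a label, define the {\it reference probability} of an outcome as follows. In a round (D) it is 1. In a round (E) it is $\mu^-(u)$. In a round (S) applied to $(P',k')$, it is the probability distribution on ${\cal S}(P',k')$ proportional to $\omega^-(S)^{30b(k')}$. By (\ref{sens}), the true probability of an outcome exceeds its reference probability by a factor of at most $16nK^6$ in a round (E), and at most $K^{6\cdot30b(k')}$ in a round (S). In all cases the factor is at most $K^{7d}$, where $d$ is the duration.

Let $\mathbf r$ be a sequence of records for the rounds $i+1,\dots,j-1$ that can occur on $\cal E$. Let $p(\mathbf r)$ be the product of its reference probabilities, which does not depend on $v$. There are fewer than $b/20$ rounds and at most $K$ labels for each. Hence, for every $v$,
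\begin{equation}\label{records}
\Pr(\mathbf r\mid v)\le K^{7b/20}p(\mathbf r),\qquad\hbox{and}\qquad\sum_{\mathbf r}p(\mathbf r)\le K^{b/20}.
\end{equation}

The sequence $\mathbf r$ determines $c$, as well as the measure $\mu^-$ at the start of round $j$. So it determines the set
$$X(\mathbf r)=\big\{x\in V:\ (\mu^-\times\mu^-)\{(w,w'):(x,w,w')\hbox{ is a $(P,a,c)$-triangle}\}\ge K^{-13}\big\}.$$
We claim that on $\cal E$,
\begin{equation}\label{exc}
v\in X(\mathbf r)\qquad\hbox{and}\qquad\nu(X(\mathbf r))\le K^{-b/2}.
\end{equation}
We have $avc\in H$, because $c$ fitted $\sigma$ just before it was appended to $(a,v)$. If $(w,w')$ has the type chosen in round $j$, then $ww'\in P$, $cww'\in H$, and both vertices fit $\sigma$. So $(v,w,w')$ is a $(P,a,c)$-triangle. These pairs have $(\mu\times\mu)$-measure at least $1/(8n)\ge K^{-1}$, and (\ref{sens}) gives $v\in X(\mathbf r)$.

Suppose that $\nu(X(\mathbf r))>K^{-b/2}$. Apply Lemma~\ref{split} to $\nu$ conditioned on $X(\mathbf r)$ and to $\mu^-$, with $\lambda=13\log K$ and $t=t(k)$. Its hypotheses hold, since $t\ge\sqrt{kM}\ge\max\{3\lambda,k\}$ and $k\log N=kM\log K\le\lambda t^2$. By (\ref{par}) and (\ref{sens}), we obtain $S\in{\cal S}(P,k)$ with $\nu(S)\ge K^{-b}$ or $\mu(S)\ge K^{-b}$, where $\mu$ is the measure at the start of round $j$. But then rule (S) would have been applied in round $i$ or in round $j$. This proves (\ref{exc}).

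By (\ref{records}) and (\ref{exc}),
$$\Pr({\cal E})\le\sum_{\mathbf r:\ \nu(X(\mathbf r))\le K^{-b/2}}\ \sum_{v\in X(\mathbf r)}K\nu(v)\cdot K^{7b/20}p(\mathbf r)\le K^{1-b/10}\le K^{1-M^{3/4}/10}.$$
So the total probability of failure is at most $2MK^{-M}+(2M)^2K^{1-M^{3/4}/10}<1$. This contradiction proves the theorem.
\qed

\subsection{Longer cycles}\label{sec:long}
For length seven we use the induction of Erd\H os and Hajnal~\cite{EH}. The configuration in the proof is either $K_4^3$ or the 3-graph $H_5$ of~\cite{M}.

\begin{lemma}\label{seven}
For $n\ge2$ we have $\rho(7,n)\le(n!)^2$.
\end{lemma}
\proof
Let $f(m)$ be the largest order of a 3-graph with no closed tight walk of length seven and with independence number at most $m$, so that $f(1)=1$. Consider such a 3-graph and a pair $yz$. There are no $x,x',x''\in\Gamma(yz)$ with $xx'\in L_y$ and $xx''\in L_z$, since $z,y,x'',z,x,y,x'$ would be a closed tight walk. So $\Gamma(yz)$ is the union of a set spanning no edge of $L_y$ and a set spanning no edge of $L_z$. An independent subset of the first can be extended by $y$, and one of the second by $z$. Hence $|\Gamma(yz)|\le2f(m-1)$. Every vertex outside a maximal independent set lies in $\Gamma(yz)$ for some pair $yz$ of that set. Thus $f(m)\le m+m(m-1)f(m-1)\le m^2f(m-1)$, and $\rho(7,n)=f(n-1)+1\le(n!)^2$.
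\qed

\medskip
For long cycles we use breadth-first search in the links, in the spirit of Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS}.

\begin{lemma}\label{long}
Let $s\ge20$ with $s\not\equiv0$ (mod 3). Put $g=\lfloor(s-8)/12\rfloor$ and $\beta=(10n)^{1/g}$. Then
$$\rho(s,n)\le\lceil10n(4\beta+12)^n\rceil.$$
\end{lemma}
\proof
Suppose that $H$ has $N\ge10n(4\beta+12)^n$ vertices, no closed tight walk of length $s$, and no independent set of size $n$. Write $a\to b$ if $L_a$ has no closed walk through $b$ of odd length at most $2g+1$.

For distinct $a,b$, at least one of $a\to b$ and $b\to a$ holds. Otherwise take a walk $b=x_0,x_1,\dots,x_m=b$ in $L_a$ with $m\le2g+1$ odd. Every three consecutive terms of
$$a,x_0,x_1,a,x_2,x_3,a,\dots,x_{m-1},x_m,a$$
form an edge, and this sequence begins with $a,b$ and ends with $b,a$. A closed walk through $a$ in $L_b$ of odd length $m'\le2g+1$ gives a similar sequence from $b,a$ to $a,b$. Gluing the two along their end pairs gives a closed tight walk of length $\ell=3(m+m')/2+1$. Here $\ell\equiv1$ (mod 3) and $2\ell\le12g+8\le s$, so the operations behind (\ref{longer}) produce a closed tight walk of length $s$, a contradiction.

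Consider pairs $(S,U)$ of disjoint vertex sets such that $S\cup\{u\}$ is independent and $a\to u$ for all $u\in U$ and $a\in S$. Give $u\in U$ the weight $\omega(u)=(\beta+3)^{j(u)}$, where $j(u)$ is the number of $a\in S$ such that $u$ is isolated in $L_a[U]$. Choose $(S,U)$ to maximize $4^{|S|}\omega(U)$. Comparison with $(\emptyset,V(H))$ shows that the maximum is at least $N$. Hence $U\ne\emptyset$, $|S|<n$ and $\omega(U)\ge10n(\beta+3)^n$. In particular, every vertex has weight at most $\omega(U)/(10n)$.

We claim that $\omega(\Gamma(au)\cap U)\le\omega(U)/(10n)$ for all $a\in S$ and $u\in U$. Suppose not, and let $D_i$ be the set of vertices at distance $i$ from $u$ in $L_a[U]$. Since $a\to u$, none of $D_1,\dots,D_g$ spans an edge of $L_a$. We have $\omega(D_1)>\omega(U)/\beta^g\ge\omega(D_0)$. So there is a least $i\in\{1,\dots,g\}$ with $\omega(D_{i+1})\le\beta\omega(D_i)$, and for this $i$ we have $\omega(D_{i-1})<\omega(D_i)$. Delete $D_{i-1}\cup D_{i+1}$ from $U$. This removes weight at most $(\beta+1)\omega(D_i)$. The vertices of $D_i$ become newly isolated in $L_a[U]$, which adds weight at least $(\beta+2)\omega(D_i)$, and no remaining vertex loses weight. This contradicts maximality and proves the claim.

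By weighted averaging, some $u\in U$ satisfies
$$\omega(\{w\in U\setminus\{u\}:u\to w\})\ge\frac{\omega(U)-\omega(u)}2\ge\frac9{20}\,\omega(U).$$
Remove from this set all the sets $\Gamma(au)$ with $a\in S$. By the claim, the remainder $U'$ has weight at least $7\omega(U)/20>\omega(U)/4$. The pair $(S\cup\{u\},U')$ now contradicts maximality.
\qed

\medskip\noindent{\it Proof of the upper bound in Theorem~\ref{main}.}
For $s<20$, Theorem~\ref{five}, Lemma~\ref{seven} and (\ref{longer}) give $\rho(s,n)\le2^{O(n\log n)}$. For $s\ge20$ we have $g\ge s/31$ in Lemma~\ref{long}, so $\rho(s,n)\le n^{62n/s}$ once $n$ is large in terms of $s$. In both cases $\log\rho(s,n)=O((n\log n)/s)$ with an absolute implied constant, and Lemma~\ref{super} finishes the proof.
\qed

\subsection{The lower bound}\label{sec:lower}
The construction is that of~\cite{C7}, and we only need to track its dependence on $s$. We use the following special case of the assignment-counting lemma of Mulrenin and Pohoata.

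\begin{lemma}{\bf(\cite{MP})}\label{count}
Fix $0<\eta<1$, let $m$ be sufficiently large, and put $T=\lfloor m^{1/4}\rfloor$. Suppose that ${\cal G}\subset[T]^3$ meets every product of three subsets of $[T]$ of size at least $T^{1-\eta}$. Let $V_1,V_2,V_3$ be disjoint $m$-sets, and let $\varphi$ label the pairs between them independently and uniformly from $[T]$. Then the probability that no $(u,v,w)\in V_1\times V_2\times V_3$ has $(\varphi(uv),\varphi(vw),\varphi(uw))\in{\cal G}$ is at most $T^{-\eta m^2/4}$.
\end{lemma}

\noindent{\it Proof of the lower bound in Theorem~\ref{main}.}
Put $m=\lfloor n/3\rfloor$, $T=\lfloor m^{1/4}\rfloor$ and $\eta=1/(7s)$. In a family of ordered triples, a {\it short cycle} means a cycle of length at most $2s$ in the incidence graph of elements and triples. Select each ordered triple of distinct elements of $[2T]$ independently with probability $p=T^{-2+1/(2s)}$. The expected number of short cycles is $O_s((T^2p)^s)=O_s(T^{1/2})$. The probability that some product of three sets of size at least $T^{1-\eta}$ contains no selected triple is at most $2^{6T}\exp(-pT^{3-3\eta}/2)=o(1)$. After deleting $T$ elements and relabeling, we obtain a family ${\cal G}\subset[T]^3$ as in Lemma~\ref{count} that has no short cycle.

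Let $N=\lfloor T^{\eta m/13}\rfloor$, so that $\log N=\Omega((n\log n)/s)$ with an absolute implied constant. Let $\varphi$ label the pairs of $[N]$ independently and uniformly from $[T]$. Make $u<v<w$ an edge of $H$ when $(\varphi(uv),\varphi(vw),\varphi(uw))\in{\cal G}$. Applying Lemma~\ref{count} to the first, middle and last thirds of each $3m$-set shows that the expected number of independent $3m$-sets is at most $N^{3m}T^{-\eta m^2/4}<1$. Fix $\varphi$ for which there are none.

It remains to show that $H$ has no copy of $C_s^3$. Give the ordered pair $(u,v)$ the signed label $\varphi(uv)^+$ if $u<v$, and $\varphi(uv)^-$ otherwise. With each $(x,y,z)\in{\cal G}$ associate the two vertex-disjoint directed triangles
$$x^+\to y^+\to z^-\to x^+\qquad\hbox{and}\qquad x^-\to z^+\to y^-\to x^-.$$
For any ordering $u,v,w$ of an edge of $H$, one of these triangles has an arc from the signed label of $(u,v)$ to that of $(v,w)$. So a copy of $C_s^3$ gives a closed directed walk of length $s$ in a union of at most $s$ triangles. The incidence graph of signed labels and triangles is a double cover of the incidence graph of $\cal G$, and hence has no cycle of length at most $2s$. The triangles used by the walk therefore have an acyclic incidence graph. It follows that their vertices can be mapped to $Z_3$ so that the value increases by one along every arc. This forces $s\equiv0$ (mod 3), a contradiction.
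\qed

\end{document}
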